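\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\aL}{a_{\mathrm L}}
\newcommand{\aR}{a_{\mathrm R}}
\newcommand{\ct}{\operatorname{ct}}

\title{An Algebraic Proof of the Combinatorial Formula for a Rank-One Virasoro Irregular Conformal Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short algebraic proof of Nagoya's combinatorial formula for the Virasoro irregular conformal block of type $(0,0,1)$ with general central charge. We obtain the irregular vertex operator by applying a highest-weight functional to an explicit exponential in the tensor product of two irregular Verma modules. The verification consists of one identity for $L_1$ and one for $L_2$. The proof uses no screening integrals, asymptotic estimates, Selberg-type evaluations, or continuation from integer parameters. The integrality and nonnegativity of the coefficients at $c=1$ and the Hilbert scheme realization of the block follow.
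\end{abstract}

\section{Introduction}
\label{sec:introduction}

Regular Virasoro conformal blocks can be written as sums over pairs of partitions, by the AGT correspondence \cite{AGT}. One would like similar formulas for irregular blocks expanded at an irregular singular point. The first case is the block of type $(0,0,1)$,
\[
 \mathcal B(z)=\langle\Delta_\infty|\Phi^\Delta_{\Lambda',\Lambda}(z)|\Lambda\rangle
 =z^\kappa e^{\beta/z}\bigl(1+O(z)\bigr),
\]
where $\Phi^\Delta_{\Lambda',\Lambda}(z)$ is the irregular vertex operator of \cite{Nagoya2015}. This block occurs in the expansion at infinity of the Painlev\'e~V tau function \cite{Nagoya2015,LNR}.

Nagoya conjectured a combinatorial formula for $\mathcal B(z)$ at $c=1$ in \cite{Nagoya2016}. He recently deduced it from the following formula for general central charge, which is the main theorem of \cite{Nagoya2026}:
\begin{equation}
 \mathcal B(z)=z^\kappa e^{\beta/z}
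 \sum_{\lambda,\mu}z^{|\lambda|+|\mu|}\,\mathcal C_{\lambda,\mu}\,
 \frac{(x_-)_\lambda(x_+)_\lambda}{(-q)^{|\lambda|}H'_\theta(\lambda)}\,
 \frac{(y_-)_\mu(y_+)_\mu}{q^{|\mu|}H'_\theta(\mu)}.
 \label{eq:intro-main}
\end{equation}
Here $\theta,q,x_\pm,y_\pm$ parametrize the conformal data, $(u)_\lambda$ is a content product, $H'_\theta$ is a hook product, and $\mathcal C_{\lambda,\mu}$ is the finite sum \eqref{eq:C}. The same paper interprets \eqref{eq:intro-main} on Hilbert schemes of points on $\mathbb C^2$.

The proof in \cite{Nagoya2026}, the only earlier one we know, starts from a Fock-space-valued integral over $m+n$ screening variables. Sectorial remainder estimates, differentiation along moving contours, and the vanishing of boundary terms identify its asymptotic expansion with the vertex operator. The coefficients are evaluated by the Laguerre limits of the Selberg and Kadell integrals. Finally, polynomiality in the parameters removes the restriction that $m$ and $n$ be integers.

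Our proof needs none of these steps. The functional $\langle\Delta_\infty|$ is defined on a rank-one irregular Verma module, and such a module is a copy of the ring $\mathcal S$ of symmetric functions. Thus $\langle\Delta_\infty|$ is a linear form $\mathscr L_y$ on $\mathcal S$, for all values of the parameters. We treat the weight $\Delta$ at the point $z$ in the same way: we introduce a \emph{second} irregular Verma module, and its functional $\langle\Delta|$ gives a linear form $\mathscr L_x$. Put $\mathcal D_n=z^n(z\partial_z+(n+1)\Delta)$. We show that an explicit exponential $\Psi$, with coefficients in the tensor product of the two modules, satisfies
\begin{equation}
 \begin{aligned}
 \bigl(L_1^{(y)}-\mathcal D_1-\Lambda_1\bigr)\Psi&=0,\\
 \bigl(L_2^{(y)}-\mathcal D_2-\Lambda_2\bigr)\Psi
 &=z^2\Bigl(L_0^{(x)}-\Delta+\sum_{n\ge1}z^nL_{-n}^{(x)}\Bigr)\Psi.
 \end{aligned}
 \label{eq:intro-identities}
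\end{equation}
By its definition, $\mathscr L_x$ annihilates the right-hand side. Hence $\mathscr L_x\Psi=\Phi^\Delta_{\Lambda',\Lambda}(z)|\Lambda\rangle$ and $\mathcal B=(\mathscr L_x\otimes\mathscr L_y)\Psi$. Expanding $\Psi$ in Jack polynomials gives \eqref{eq:intro-main}.

The new step is this construction of the vertex operator. The other ingredients have the following sources. The function $\Psi$ is Nagoya's scalar screening kernel, with its prefactor, written for infinitely many variables. The identities \eqref{eq:intro-identities} take the place of integration by parts in his integral. The Jack expansion of the kernel by an operator flow is also his, as are the deductions of the $c=1$ formula and of the geometric realization. The values of $\mathscr L_x$ and $\mathscr L_y$ on Jack polynomials extend the Laguerre case of Kadell's formula \cite{Kadell}. We compute them by summing the Virasoro constraints, which is the $W$-operator method of Morozov and Shakirov \cite{MorozovShakirov}, applied to Laguerre ensembles in \cite{WZZZ} and \cite[Section~4]{BKS}. Related arguments appear in \cite{Yanagida,BCD}. For a rank-two block, Cheng, Haghighat and Senghaas \cite[Theorem~9.1]{CHS} have recently given an expression by moments of a Laguerre and a Gaussian ensemble.

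No result of \cite{Nagoya2026} is assumed. For \eqref{eq:intro-main} we quote only the theorem of \cite{Nagoya2015} by which the block is defined, the free field representation of the Virasoro algebra, and the classical facts on Jack polynomials listed in Section~\ref{subsec:jack}.

Section~\ref{sec:block} fixes the definitions and parameters. Section~\ref{sec:vertex} proves \eqref{eq:intro-identities} and constructs the vertex operator. Section~\ref{sec:jack} proves \eqref{eq:intro-main} and its specialization to $c=1$. Section~\ref{sec:hilbert} transfers the result to Hilbert schemes.

\section{Virasoro irregular conformal block}
\label{sec:block}

\subsection{Irregular vertex operators}

We consider representations of the Virasoro algebra of central charge $c$, so that
\[
 [L_m,L_n]=(m-n)L_{m+n}+\frac{c}{12}(m^3-m)\delta_{m+n,0}.
\]
For $\Lambda=(\Lambda_1,\Lambda_2)\in\mathbb C^2$, the rank-one irregular Verma module $M_\Lambda$ is the module with one generator $|\Lambda\rangle$ and defining relations
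\begin{equation}
 L_1|\Lambda\rangle=\Lambda_1|\Lambda\rangle,\qquad
 L_2|\Lambda\rangle=\Lambda_2|\Lambda\rangle,\qquad
 L_n|\Lambda\rangle=0\quad(n\ge3).
 \label{eq:irregular-vector}
\end{equation}
By the PBW theorem, $M_\Lambda$ is free of rank one over the enveloping algebra of $\bigoplus_{n\le0}\mathbb CL_n$. It has the basis $L_{1-\lambda_1}\cdots L_{1-\lambda_k}|\Lambda\rangle$, indexed by partitions $\lambda$. For every $h\in\mathbb C$, the character $L_n\mapsto h\delta_{n,0}$ of this subalgebra therefore gives a unique linear functional $\langle h|$ on $M_\Lambda$ with
\begin{equation}
 \langle h|\Lambda\rangle=1,\qquad
 \langle h|L_0=h\langle h|,\qquad
 \langle h|L_{-n}=0\quad(n\ge1).
 \label{eq:functional}
\end{equation}

\begin{definition}
Let $\Delta\in\mathbb C$ and $\mathcal D_n=z^n(z\partial_z+(n+1)\Delta)$. A normalized irregular vertex operator of weight $\Delta$ is a linear map
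$\Phi:M_\Lambda\to z^\kappa e^{\beta/z}M_{\Lambda'}((z))$ such that
\begin{equation}
 \Phi L_n=(L_n-\mathcal D_n)\Phi\quad(n\in\mathbb Z),\qquad
 \Phi|\Lambda\rangle=z^\kappa e^{\beta/z}\bigl(|\Lambda'\rangle+O(z)\bigr).
 \label{eq:vertex}
\end{equation}
\end{definition}

All series in this paper are formal.

\begin{theorem}[{\cite[Theorem~2.12 and Appendix]{Nagoya2015}}]
\label{thm:uniqueness}
Given $c,\Delta,\Lambda,\beta$ with $\Lambda_2\ne0$, there is exactly one normalized irregular vertex operator $\Phi=\Phi^\Delta_{\Lambda',\Lambda}(z)$. It has
\[
 \Lambda'=(\Lambda_1-\beta,\Lambda_2),\qquad
 \kappa=-2\Delta-\frac{\beta\Lambda_1'}{2\Lambda_2}.
\]
\end{theorem}

\begin{definition}
The irregular conformal block of type $(0,0,1)$ is
$\mathcal B(z)=\langle\Delta_\infty|\Phi^\Delta_{\Lambda',\Lambda}(z)|\Lambda\rangle$,
where $\langle\Delta_\infty|$ is the functional \eqref{eq:functional} on $M_{\Lambda'}$.
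\end{definition}

\subsection{Parameters}
\label{subsec:parameters}

Let $\theta,q\in\mathbb C^\times$ and $x_\pm,y_\pm\in\mathbb C$. Put
\[
 w(s)=\frac{s^2-(1-\theta)^2}{4\theta},\qquad
 \aL=1-\theta-y_--y_+,\qquad
 \aR=1-\theta-x_--x_+.
\]
We parametrize the conformal data by
\begin{equation}
 \begin{gathered}
 c=1-\frac{6(1-\theta)^2}{\theta},\qquad
 \Delta=w(x_+-x_-),\qquad \Delta_\infty=w(y_+-y_-),\\
 \Lambda_2=\frac{q^2}{4\theta},\qquad
 \Lambda_1'=\Lambda_1-\beta=\frac{q\aL}{2\theta},\qquad
 \beta=\frac{q\aR}{2\theta}.
 \end{gathered}
 \label{eq:parameters}
\end{equation}
Every choice of conformal data with $\Lambda_2\ne0$ arises in this way, and
\begin{equation}
 \kappa+2\Delta=-\frac{\aL\aR}{2\theta}.
 \label{eq:kappa}
\end{equation}

For comparison, \cite{Nagoya2026} uses charges $\gamma_+,\gamma_z,\gamma_\infty,p,p_{\mathrm t},c_1$, with $2\rho=\gamma_+-2/\gamma_+$ and $\delta=p_{\mathrm t}-p$. The translation is $\theta=\gamma_+^2/2$, $q=\gamma_+c_1$, and
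\[
 x_\pm=\frac{\gamma_+}{2}\bigl(\delta-\rho\pm(\gamma_z-\rho)\bigr),\qquad
 y_\pm=\frac{\gamma_+}{2}\bigl(\rho-p_{\mathrm t}\pm(\gamma_\infty-\rho)\bigr).
\]
It gives $\aL=\gamma_+(p_{\mathrm t}-2\rho)$ and $\aR=-\gamma_+\delta$, so $x_\pm,y_\pm,\aL,\aR$ have the same meaning as there.

\section{Construction of the vertex operator}
\label{sec:vertex}

\subsection{Free field realization}

Let $\mathcal S=\mathbb C[p_1,p_2,\ldots]$ be the ring of symmetric functions, with $\deg p_r=r$. Write
\[
 d_r=r\frac{\partial}{\partial p_r},\qquad \mathsf E=\sum_rp_rd_r,
\]
so that $\mathsf E$ is the degree operator. Summation indices $r,s$ always run over positive integers.

Choose $\gamma$ with $\gamma^2=2\theta$ and put $\rho=(\theta-1)/\gamma$. For $a\in\mathbb C$, the operators
\[
 \mathfrak a_{-r}=-\gamma p_r,\qquad
 \mathfrak a_0=\frac a\gamma+2\rho,\qquad
 \mathfrak a_r=\frac{q\delta_{r,1}-d_r}{\gamma}
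\]
satisfy $[\mathfrak a_m,\mathfrak a_n]=m\delta_{m+n,0}$. The standard free field formula
\[
 L_n=\frac12\sum_{k\in\mathbb Z}{:}\mathfrak a_{n-k}\mathfrak a_k{:}-\rho(n+1)\mathfrak a_n
\]
makes $\mathcal S$ a Virasoro module of central charge $1-12\rho^2=c$, which we denote by $\mathcal S(a,q)$. Explicitly, with $n\ge1$,
\begin{align}
 L_2&=\sum_rp_rd_{r+2}+\frac{(q-d_1)^2}{4\theta}-\frac{a+1-\theta}{2\theta}\,d_2,
 \label{eq:L2}\\
 L_1&=\sum_rp_rd_{r+1}+\frac{a}{2\theta}(q-d_1),
 \label{eq:L1}\\
 L_0&=\sum_rp_rd_r-qp_1+w(1-\theta-a),
 \label{eq:L0}\\
 L_{-n}&=\sum_rp_{n+r}d_r-qp_{n+1}+\theta\sum_{r+s=n}p_rp_s
 +\bigl((n+1)(1-\theta)-a\bigr)p_n.
 \label{eq:Lminus}
\end{align}

The following triangularity argument is also used in \cite[Section~3.1]{Nagoya2026}.

\begin{lemma}
\label{lem:fock}
For $q\ne0$, the module $\mathcal S(a,q)$ is the irregular Verma module with generator $1$ and parameters $\bigl(qa/(2\theta),\,q^2/(4\theta)\bigr)$.
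\end{lemma}

\begin{proof}
The vector $1$ satisfies \eqref{eq:irregular-vector} with these parameters, by \eqref{eq:L2}, \eqref{eq:L1}, and $\mathfrak a_r1=0$ for $r\ge2$. For $k\ge1$, the operator $L_{1-k}+qp_k$ is homogeneous of degree $k-1$. Hence
\[
 L_{1-\lambda_1}\cdots L_{1-\lambda_k}1=(-q)^kp_{\lambda_1}\cdots p_{\lambda_k}+\text{terms of lower degree},
\]
so the PBW basis is sent to a basis of $\mathcal S$.
\end{proof}

\begin{definition}
\label{def:L}
For $u,v\in\mathbb C$ and $q\ne0$, let $\mathscr L_{u,v;q}:\mathcal S\to\mathbb C$ be the functional $\langle w(u-v)|$ of \eqref{eq:functional} on the irregular Verma module $\mathcal S(1-\theta-u-v,q)$.
\end{definition}

We use two such modules, in alphabets $x=(x_1,x_2,\ldots)$ and $y=(y_1,y_2,\ldots)$:
\begin{align*}
 \mathcal S_x&=\mathcal S(\aR,-q),&
 \mathscr L_x&=\mathscr L_{x_-,x_+;-q}=\langle\Delta|,\\
 \mathcal S_y&=\mathcal S(\aL,q)=M_{\Lambda'},&
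 \mathscr L_y&=\mathscr L_{y_-,y_+;q}=\langle\Delta_\infty|.
\end{align*}
An operator on one factor of $\mathcal S_x\otimes\mathcal S_y$ carries the superscript $(x)$ or $(y)$.

\subsection{The kernel and two identities}

Put $X_i=zx_i/(1-zx_i)$ and $Y_j=zy_j/(1-zy_j)$, and define
\begin{equation}
 G=\prod_i(1-zx_i)^{-\aL}\prod_j(1-zy_j)^{-\aR}\prod_{i,j}(1-X_iY_j)^{2\theta},
 \qquad \Psi=z^\kappa e^{\beta/z}G.
 \label{eq:G}
\end{equation}
The coefficient of $z^m$ in $G$ is an element of $\mathcal S_x\otimes\mathcal S_y$ of total degree $m$, and the constant term is $1$.

\begin{proposition}
\label{prop:identities}
The series $\Psi$ satisfies
\begin{align}
 \bigl(L_1^{(y)}-\mathcal D_1-\Lambda_1\bigr)\Psi&=0,
 \label{eq:first}\\
 \bigl(L_2^{(y)}-\mathcal D_2-\Lambda_2\bigr)\Psi
 &=\Bigl(\sum_{n\ge0}z^{n+2}L_{-n}^{(x)}-\Delta z^2\Bigr)\Psi.
 \label{eq:second}
\end{align}
\end{proposition}

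\begin{proof}
Let $\xi_i=z/(1-zx_i)$. Since $1-X_iY_j=(1-\xi_iy_j)/(1-zy_j)$, we have
\[
 \log G=-\aL\sum_i\log(1-zx_i)+\sum_s\frac{J_s\,p_s(y)}{s},\qquad
 J_s=\aR z^s-2\theta\sum_i(\xi_i^s-z^s).
\]
The series $J_s$ lie in $\mathcal S_x[[z]]$, and the first two are
\begin{equation}
 J_1=z\Bigl(\aR-2\theta\sum_rz^rp_r(x)\Bigr),\qquad
 J_2=z^2\Bigl(\aR-2\theta\sum_r(r+1)z^rp_r(x)\Bigr).
 \label{eq:J}
\end{equation}
Put $R_k=\sum_sJ_{s+k}\,p_s(y)$. Since $d_s^{(y)}\Psi=J_s\Psi$, formulas \eqref{eq:L1} and \eqref{eq:L2} give
\begin{align}
 \Psi^{-1}L_1^{(y)}\Psi&=R_1+\Lambda_1'-\frac{\aL J_1}{2\theta},
 \label{eq:L1Psi}\\
 \Psi^{-1}L_2^{(y)}\Psi&=R_2+\Lambda_2-\frac{qJ_1}{2\theta}+\frac{J_1^2}{4\theta}
 -\frac{(\aL+1-\theta)J_2}{2\theta}.
 \label{eq:L2Psi}
\end{align}

By \eqref{eq:L0} and \eqref{eq:Lminus}, the operator $\sum_{n\ge0}z^{n+2}L^{(x)}_{-n}$ is the sum of a multiplication operator and the derivation
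\[
 \mathsf V=\sum_{n\ge0}z^{n+2}\sum_ix_i^{n+1}\partial_{x_i}=\sum_i(\xi_i-z)\partial_{x_i}.
\]
From $z^2\partial_z\xi_i=\partial_{x_i}\xi_i=\xi_i^2$ we obtain
\[
 z^2\partial_zJ_s=sJ_{s+1},\qquad \mathsf VJ_s=s(J_{s+2}-zJ_{s+1}).
\]
The same two derivations send $-\sum_i\log(1-zx_i)$ to
\[
 \sum_i(\xi_i-z)=\frac{\aR z-J_1}{2\theta}
 \qquad\text{and}\qquad
 \sum_i(\xi_i-z)\xi_i=\frac{zJ_1-J_2}{2\theta},
\]
respectively. Therefore, using \eqref{eq:kappa},
\begin{align}
 \Psi^{-1}\mathcal D_1\Psi&=R_1-\beta-\frac{\aL J_1}{2\theta},
 \label{eq:D1Psi}\\
 \Psi^{-1}\mathsf V\Psi&=R_2-zR_1+\frac{\aL(zJ_1-J_2)}{2\theta}.
 \label{eq:VPsi}
\end{align}
Subtracting \eqref{eq:D1Psi} from \eqref{eq:L1Psi} proves \eqref{eq:first}.

Since $\mathcal D_2=z\mathcal D_1+\Delta z^2$, equations \eqref{eq:L2Psi}--\eqref{eq:VPsi} give
\[
 \Psi^{-1}\bigl(L_2^{(y)}-\mathcal D_2-\Lambda_2+\Delta z^2-\mathsf V\bigr)\Psi
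 =\Bigl(\beta z-\frac{qJ_1}{2\theta}\Bigr)+\frac{J_1^2-2(1-\theta)J_2}{4\theta}.
\]
By \eqref{eq:J}, and writing $p_r=p_r(x)$, the first term on the right is $q\sum_{n\ge0}z^{n+2}p_{n+1}$. The second is
\[
 z^2w(1-\theta-\aR)+\sum_{n\ge1}z^{n+2}
 \Bigl(\theta\sum_{r+s=n}p_rp_s+\bigl((n+1)(1-\theta)-\aR\bigr)p_n\Bigr).
\]
By \eqref{eq:L0} and \eqref{eq:Lminus} for $\mathcal S(\aR,-q)$, their sum is the multiplication part of $\sum_{n\ge0}z^{n+2}L_{-n}^{(x)}$. This proves \eqref{eq:second}.
\end{proof}

\subsection{Identification with the irregular conformal block}

\begin{theorem}
\label{thm:vertex}
For all $\theta,q\in\mathbb C^\times$ and $x_\pm,y_\pm\in\mathbb C$,
\begin{equation}
 \Phi^\Delta_{\Lambda',\Lambda}(z)|\Lambda\rangle=(\mathscr L_x\otimes\mathrm{id})\Psi,
 \qquad
 \mathcal B(z)=z^\kappa e^{\beta/z}(\mathscr L_x\otimes\mathscr L_y)G.
 \label{eq:block-kernel}
\end{equation}
\end{theorem}

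\begin{proof}
Since $[\mathcal D_m,\mathcal D_n]=(n-m)\mathcal D_{m+n}$, the operators $\widetilde L_n=L_n-\mathcal D_n$ define a Virasoro action of central charge $c$ on $z^\kappa e^{\beta/z}M_{\Lambda'}((z))$. This space contains
\[
 \psi=(\mathscr L_x\otimes\mathrm{id})\Psi=z^\kappa e^{\beta/z}\bigl(|\Lambda'\rangle+O(z)\bigr).
\]
The right-hand side of \eqref{eq:second} is a finite sum at each power of $z$, and $\mathscr L_x=\langle\Delta|$ annihilates it by \eqref{eq:functional}. Thus $\widetilde L_1\psi=\Lambda_1\psi$ and $\widetilde L_2\psi=\Lambda_2\psi$. The relation $[\widetilde L_n,\widetilde L_1]=(n-1)\widetilde L_{n+1}$ then gives $\widetilde L_n\psi=0$ for all $n\ge3$.

Hence $|\Lambda\rangle\mapsto\psi$ extends to a module homomorphism on $M_\Lambda$. This homomorphism satisfies \eqref{eq:vertex}, so it equals $\Phi^\Delta_{\Lambda',\Lambda}(z)$ by the uniqueness in Theorem~\ref{thm:uniqueness}. Applying $\mathscr L_y=\langle\Delta_\infty|$ gives the second formula.
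\end{proof}

\section{Jack expansion}
\label{sec:jack}

It remains to write \eqref{eq:block-kernel} in the Jack basis. From now on we assume $\theta\notin\mathbb Q_{\le0}$, so that this basis is defined and the hook products below are nonzero.

\subsection{Jack and shifted Jack polynomials}
\label{subsec:jack}

A box $\square=(i,j)$ of a partition $\lambda$ has arm $a(\square)=\lambda_i-j$, leg $l(\square)=\lambda'_j-i$, and content $\ct(\square)=j-1-\theta(i-1)$. For $\nu\subseteq\lambda$, put
\begin{gather*}
 H_\theta(\lambda)=\prod_{\square\in\lambda}\bigl(a(\square)+\theta l(\square)+1\bigr),\qquad
 H'_\theta(\lambda)=\prod_{\square\in\lambda}\bigl(a(\square)+\theta l(\square)+\theta\bigr),\\
 (u)_{\lambda/\nu}=\prod_{\square\in\lambda\setminus\nu}\bigl(u+\ct(\square)\bigr),\qquad
 (u)_\lambda=(u)_{\lambda/\varnothing}.
\end{gather*}
Let $P_\lambda$ be the monic Jack polynomial with parameter $\alpha=1/\theta$, and let $[P_\lambda]f$ be the coefficient of $P_\lambda$ in $f$. The Jack scalar product is $\langle p_\varrho,p_\sigma\rangle=\delta_{\varrho\sigma}z_\varrho\theta^{-\ell(\varrho)}$, where $\ell(\varrho)$ is the length of $\varrho=(1^{m_1}2^{m_2}\cdots)$ and $z_\varrho=\prod_rr^{m_r}m_r!$. The adjoint of $d_r$ is $\theta p_r$.

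We use three classical facts. The first two are in \cite[Chapter~VI, Sections~4, 6 and~10]{Macdonald}. The third is \cite[(5.1) and (5.5)]{OO}.
\begin{enumerate}
\item[(J1)] The polynomial $P_\lambda$ is an eigenvector, with eigenvalue $\sum_{\square\in\lambda}\ct(\square)$, of
\[
 \mathsf H=\frac12\sum_{r,s}p_{r+s}d_rd_s+\frac\theta2\sum_{r,s}p_rp_sd_{r+s}
 +\frac{1-\theta}{2}\sum_r(r-1)p_rd_r.
\]
\item[(J2)] One has $\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}H_\theta(\lambda)/H'_\theta(\lambda)$. Moreover, $[P_\lambda]p_1P_\nu=0$ unless $\lambda$ is obtained by adding one box to $\nu$.
\item[(J3)] Let $P^*_\nu$ be the shifted Jack polynomial with $P^*_\nu(\nu;\theta)=H_\theta(\nu)$; in particular $P^*_\varnothing=1$. For $k=|\lambda|-|\nu|\ge0$,
\[
 [P_\lambda]\frac{p_1^k}{k!}P_\nu=\frac{P^*_\nu(\lambda;\theta)}{H_\theta(\lambda)}.
\]
\end{enumerate}
Taking adjoints, we see that $d_1$ removes one box and that, for $n=|\lambda|$,
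\begin{equation}
 \frac{d_1^n}{n!}P_\lambda=\theta^n\Bigl\langle P_\lambda,\frac{p_1^n}{n!}\Bigr\rangle
 =\frac{\theta^n}{H'_\theta(\lambda)}.
 \label{eq:d1}
\end{equation}

\subsection{Jack coefficients of the functional and the kernel}

Define
\[
 \mathsf D_a=[\mathsf H,p_1]+ap_1,\qquad
 \mathsf W=[[d_1,\mathsf H],\mathsf H]+(u+v)[d_1,\mathsf H]+uv\,d_1.
\]
By (J1), the matrix of $\mathsf D_a$ in the Jack basis is that of $p_1$, with the entry that adds $\square$ multiplied by $a+\ct(\square)$. Likewise the matrix of $\mathsf W$ is that of $d_1$, with the entry that removes $\square$ multiplied by $(u+\ct(\square))(v+\ct(\square))$. A monotone chain of one-box steps between $\nu$ and $\lambda$ uses each box of $\lambda\setminus\nu$ once. Hence, for $\nu\subseteq\lambda$, $k=|\lambda|-|\nu|$ and $n=|\lambda|$,
\begin{equation}
 [P_\lambda]\mathsf D_a^kP_\nu=(a)_{\lambda/\nu}\,[P_\lambda]p_1^kP_\nu,\qquad
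 \mathsf W^nP_\lambda=(u)_\lambda(v)_\lambda\,d_1^nP_\lambda.
 \label{eq:chains}
\end{equation}

The next proof is the transpose of the argument of \cite[Section~4]{BKS}. Here the Virasoro constraints hold by Definition~\ref{def:L}, so no integral is needed.

\begin{lemma}
\label{lem:evaluation}
For all $u,v\in\mathbb C$ and $q\ne0$,
\[
 \mathscr L_{u,v;q}(P_\lambda)=\frac{(u)_\lambda(v)_\lambda}{q^{|\lambda|}H'_\theta(\lambda)}.
\]
\end{lemma}

\begin{proof}
We have $[d_1,\mathsf H]=\theta\mathsf Z$, where $\mathsf Z=\sum_rp_rd_{r+1}$. Also $[\mathsf Z,d_r]=-rd_{r+1}$ and $[\mathsf Z,p_r]=rp_{r-1}$, with $p_0=0$. Applying these rules to the three sums in $\mathsf H$ gives, term by term,
\[
 [\mathsf Z,\mathsf H]=\sum_{r,s}p_{r+s-1}d_rd_s+\theta\sum_{r,s}p_rp_sd_{r+s+1}
 +(1-\theta)\sum_rr\,p_rd_{r+1}.
\]
Now put $a=1-\theta-u-v$ in \eqref{eq:L0} and \eqref{eq:Lminus}. The coefficient of $p_n$ becomes $n(1-\theta)+u+v$, and $w(u+v)-w(u-v)=uv/\theta$. Therefore
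\begin{align*}
 \bigl(L_0-w(u-v)\bigr)d_1+\sum_{n\ge1}L_{-n}d_{n+1}
 &=[\mathsf Z,\mathsf H]+(u+v)\mathsf Z+\frac{uv}{\theta}d_1-q\mathsf E\\
 &=\theta^{-1}\mathsf W-q\mathsf E.
\end{align*}
The functional $\mathscr L=\mathscr L_{u,v;q}$ annihilates the image of the left-hand side. Thus $\mathscr L(f)=\mathscr L(\mathsf Wf)/(nq\theta)$ when $f$ is homogeneous of degree $n\ge1$. Since $\mathsf W$ lowers the degree by one and $\mathscr L(1)=1$, iteration gives
\[
 \mathscr L(P_\lambda)=\frac{\mathsf W^nP_\lambda}{n!\,(q\theta)^n},\qquad n=|\lambda|.
\]
Now apply \eqref{eq:chains} and \eqref{eq:d1}.
\end{proof}

The next identity is due to Lascoux and Warnaar \cite[Corollary~5.3]{LW}. We include Nagoya's short proof \cite[Section~4.2]{Nagoya2026}.

\begin{lemma}
\label{lem:flow}
The operator $\mathsf T_a(z)=e^{z\mathsf D_a}z^{\mathsf E}$ satisfies
\[
 \mathsf T_a(z)P_\nu=\prod_i(1-zx_i)^{-a}P_\nu(X_1,X_2,\ldots)
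 =\sum_{\lambda\supseteq\nu}z^{|\lambda|}A_{\lambda,\nu}(a)P_\lambda(x),
\]
where
\[
 A_{\lambda,\nu}(a)=\frac{P^*_\nu(\lambda;\theta)}{H_\theta(\lambda)}(a)_{\lambda/\nu}.
\]
\end{lemma}

\begin{proof}
Since $[\mathsf H,p_1]=\sum_rp_{r+1}d_r$, we have $\mathsf D_a=\sum_i(x_i^2\partial_{x_i}+ax_i)$. The series
\[
 F=\prod_i(1-zx_i)^{-a}P_\nu\Bigl(\frac{x_1}{1-zx_1},\frac{x_2}{1-zx_2},\ldots\Bigr)
\]
solves $\partial_zF=\mathsf D_aF$ with initial value $P_\nu$, so $F=e^{z\mathsf D_a}P_\nu$. Multiplying by $z^{|\nu|}$ gives the first equality. The Jack coefficients of $e^{z\mathsf D_a}P_\nu$ are given by \eqref{eq:chains} and (J3).
\end{proof}

Write $\Theta_{\varrho,\nu}=[P_\nu]p_\varrho$. Expanding $\exp\bigl(-2\theta\sum_rp_r(x)p_r(y)/r\bigr)$ gives
\begin{equation}
 \mathcal K:=\prod_{i,j}(1-x_iy_j)^{2\theta}
 =\sum_\varrho\frac{(-2\theta)^{\ell(\varrho)}}{z_\varrho}p_\varrho(x)p_\varrho(y)
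 =\sum_{|\nu|=|\eta|}K_{\nu,\eta}P_\nu(x)P_\eta(y),
 \label{eq:K}
\end{equation}
where
\[
 K_{\nu,\eta}=\sum_{\varrho\vdash|\nu|}\frac{(-2\theta)^{\ell(\varrho)}}{z_\varrho}
 \Theta_{\varrho,\nu}\Theta_{\varrho,\eta}.
\]
The coefficients in the main formula are
\begin{equation}
 \mathcal C_{\lambda,\mu}
 =\sum_{\substack{\nu\subseteq\lambda,\ \eta\subseteq\mu\\|\nu|=|\eta|}}
 A_{\lambda,\nu}(\aL)\,K_{\nu,\eta}\,A_{\mu,\eta}(\aR).
 \label{eq:C}
\end{equation}

\subsection{Application to the rank-one irregular conformal block}

\begin{theorem}[Nagoya's formula]
\label{thm:main}
Let $\theta\in\mathbb C\setminus\mathbb Q_{\le0}$, $q\in\mathbb C^\times$, and $x_\pm,y_\pm\in\mathbb C$. The block with conformal data \eqref{eq:parameters} is
\[
 \mathcal B(z)=z^\kappa e^{\beta/z}
 \sum_{\lambda,\mu}z^{|\lambda|+|\mu|}\,\mathcal C_{\lambda,\mu}\,
 \frac{(x_-)_\lambda(x_+)_\lambda}{(-q)^{|\lambda|}H'_\theta(\lambda)}\,
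 \frac{(y_-)_\mu(y_+)_\mu}{q^{|\mu|}H'_\theta(\mu)},
\]
where $\lambda$ and $\mu$ run over all partitions.
\end{theorem}

\begin{proof}
By \eqref{eq:G}, \eqref{eq:K}, and Lemma~\ref{lem:flow},
\begin{equation}
 G=\mathsf T^{(x)}_{\aL}(z)\,\mathsf T^{(y)}_{\aR}(z)\,\mathcal K
 =\sum_{\lambda,\mu}z^{|\lambda|+|\mu|}\mathcal C_{\lambda,\mu}P_\lambda(x)P_\mu(y).
 \label{eq:G-Jack}
\end{equation}
Substitute this into \eqref{eq:block-kernel} and apply Lemma~\ref{lem:evaluation} to both factors.
\end{proof}

We now recover \cite[Conjecture~5.3]{Nagoya2016}, with the coefficients found in \cite{Nagoya2026}. Let $\mathrm{LR}^\nu_{\sigma,\tau}$ be the Littlewood--Richardson coefficients, and put
\begin{gather*}
 U_{\lambda/\nu}=\prod_{(i,j)\in\lambda\setminus\nu}\bigl(2(\beta-\theta_*)+i-j\bigr),\qquad
 V_{\mu/\eta}=\prod_{(i,j)\in\mu\setminus\eta}(-2\beta+i-j),\\
 S_{\lambda,\mu}=\frac{(-1)^{|\mu|}}{H_1(\lambda)^2H_1(\mu)^2}
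 \prod_{(i,j)\in\lambda}\bigl((\beta+i-j)^2-\theta_t^2\bigr)
 \prod_{(i,j)\in\mu}\bigl((\theta_*-\beta+i-j)^2-\theta_0^2\bigr).
\end{gather*}
Note that $H_1(\lambda)=H_1'(\lambda)$ is the product of the ordinary hook lengths.

\begin{corollary}[The case $c=1$]
\label{cor:c-one}
For $c=1$, $\Delta_\infty=\theta_0^2$, $\Delta=\theta_t^2$, and $\Lambda=(\theta_*,\frac14)$,
\[
 \mathcal B(z)=z^{-2\theta_t^2-2\beta(\theta_*-\beta)}e^{\beta/z}
 \sum_{\lambda,\mu}z^{|\lambda|+|\mu|}S_{\lambda,\mu}
 \sum_{\substack{\nu\subseteq\lambda,\ \eta\subseteq\mu\\|\nu|=|\eta|}}
 (-1)^{|\nu|}c^{\nu,\eta}_{\lambda,\mu}U_{\lambda/\nu}V_{\mu/\eta},
\]
where
\[
 c^{\nu,\eta}_{\lambda,\mu}=P^*_\nu(\lambda;1)P^*_\eta(\mu;1)
 \sum_{|\sigma|+|\tau|=|\nu|}\mathrm{LR}^\nu_{\sigma,\tau}\mathrm{LR}^\eta_{\sigma',\tau'}
 \in\mathbb Z_{\ge0}.
\]
\end{corollary}

\begin{proof}
These data correspond to $\theta=q=1$, $x_\pm=-\beta\pm\theta_t$, and $y_\pm=\beta-\theta_*\pm\theta_0$. Then $\aL=2(\theta_*-\beta)$, $\aR=2\beta$, and $P_\lambda$ is the Schur function $s_\lambda$. The product of the two fractions in Theorem~\ref{thm:main} is $(-1)^{|\lambda|+|\mu|}H_1(\lambda)H_1(\mu)S_{\lambda,\mu}$. For $|\nu|=|\eta|$,
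\[
 A_{\lambda,\nu}(\aL)A_{\mu,\eta}(\aR)
 =(-1)^{|\lambda|+|\mu|}\frac{P^*_\nu(\lambda;1)P^*_\eta(\mu;1)}{H_1(\lambda)H_1(\mu)}
 U_{\lambda/\nu}V_{\mu/\eta}.
\]
Squaring the dual Cauchy identity $\prod_{i,j}(1-x_iy_j)=\sum_\sigma(-1)^{|\sigma|}s_\sigma(x)s_{\sigma'}(y)$ gives
\[
 K_{\nu,\eta}=(-1)^{|\nu|}\sum_{\sigma,\tau}\mathrm{LR}^\nu_{\sigma,\tau}\mathrm{LR}^\eta_{\sigma',\tau'}.
\]
Multiplying these three expressions proves the formula.

By (J3), $P^*_\nu(\lambda;1)=H_1(\lambda)f^{\lambda/\nu}/(|\lambda|-|\nu|)!\ge0$, where $f^{\lambda/\nu}$ is the number of standard tableaux of shape $\lambda/\nu$. This value is an integer by \cite[(2.4)]{OO}, which at $\theta=1$ reads
\[
 P^*_\nu(\lambda;1)=\sum_T\prod_{(i,j)\in\nu}\bigl(\lambda_{T(i,j)}-j+i\bigr),
\]
with $T$ running over the reverse tableaux of shape $\nu$ with entries at most $\ell(\lambda)$.
\end{proof}

\section{Hilbert schemes and geometric realization}
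\label{sec:hilbert}

For completeness we also derive the matrix element formula of \cite[Section~5]{Nagoya2026}, with the operators and states defined there. The coefficients in Theorem~\ref{thm:main} are rational in the parameters, which we now regard as indeterminates.

Let $T=(\mathbb C^\times)^2$ act on $\mathbb C^2$ with weights $(\varepsilon_1,\varepsilon_2)=(\theta\hbar,-\hbar)$. Let $\mathbb H$ be the direct sum over $N$ of the localized equivariant Borel--Moore homology groups of $\mathrm{Hilb}^N=\mathrm{Hilb}^N(\mathbb C^2)$, with $q,x_\pm,y_\pm$ adjoined to the scalars. The fixed points are the monomial ideals $I_\lambda$. With the labelling of \cite{Nakajima}, the tangent space at $I_\lambda$ has Euler class
\[
 e_\lambda=(-\hbar^2)^{|\lambda|}H_\theta(\lambda)H'_\theta(\lambda),
\]
and the tautological bundle $\mathcal V_N$ has weights $\hbar\ct(\square)$, $\square\in\lambda$. The pairing on the $N$th summand is
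\[
 \langle f,g\rangle_T=(-1)^N\sum_{\lambda\vdash N}\frac{f|_{I_\lambda}\,g|_{I_\lambda}}{e_\lambda},
\]
and distinct summands are orthogonal.

We use the theorem of Nakajima, Vasserot, and Li--Qin--Wang in the form given in \cite[Sections~2 and~3]{Nakajima}. After extension of scalars, the map
\begin{equation}
 \mathcal S\longrightarrow\mathbb H,\qquad
 P_\lambda\longmapsto\frac{[I_\lambda]}{\hbar^{|\lambda|}H'_\theta(\lambda)},
 \label{eq:Nakajima}
\end{equation}
is an isometric isomorphism. It takes multiplication by $p_r$ to Nakajima's creation operator $\mathfrak q_r=P_{-r}(\varepsilon_2)$, given by the incidence correspondence that adds length $r$ at one point. Thus $d_r$ corresponds to $\theta\mathfrak q_r^\dagger$, where $\dagger$ denotes the adjoint.

On $\mathbb H$, define
\[
 \mathsf D_a=\theta\sum_r\mathfrak q_{r+1}\mathfrak q_r^\dagger+a\mathfrak q_1,\qquad
 N_{\mathrm{osc}}=\theta\sum_r\frac{\mathfrak q_r\mathfrak q_r^\dagger}{r},\qquad
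 \mathsf K=(-2)^{N_{\mathrm{osc}}},
\]
and $\mathsf T_a(z)=e^{z\mathsf D_a}z^{\mathsf E}$, where $\mathsf E=N$ on the $N$th summand. Under \eqref{eq:Nakajima}, $\mathsf T_a(z)$ is the operator of Lemma~\ref{lem:flow}, and $\mathsf Kp_\varrho=(-2)^{\ell(\varrho)}p_\varrho$. Since the $p_r$ are primitive, $\mathsf K$ is the composite of the coproduct, the product, and the antipode.

In the degree completion of $\mathbb H$, define
\[
 |\mathscr L_{u,v;q}\rangle=\sum_{N\ge0}(-\hbar q)^{-N}
 e_T(\mathcal V_N\otimes\mathbb C_{\hbar u})\,
 e_T(\mathcal V_N\otimes\mathbb C_{\hbar v})\cap[\mathrm{Hilb}^N],
\]
where $e_T(\mathcal V_N\otimes\mathbb C_m)=\sum_km^{N-k}c_k(\mathcal V_N)$. Put $|\mathscr L_x\rangle=|\mathscr L_{x_-,x_+;-q}\rangle$ and $|\mathscr L_y\rangle=|\mathscr L_{y_-,y_+;q}\rangle$.

\begin{corollary}[Geometric realization]
Coefficientwise in $z$,
\[
 \mathcal B(z)=z^\kappa e^{\beta/z}
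 \bigl\langle\mathscr L_x\big|\mathsf T_{\aL}(z)\,\mathsf K\,
 \mathsf T_{\aR}(z)^\dagger\big|\mathscr L_y\bigr\rangle_T.
\]
\end{corollary}

\begin{proof}
The restriction of $|\mathscr L_{u,v;q}\rangle$ to $I_\lambda$ is $(-\hbar/q)^{|\lambda|}(u)_\lambda(v)_\lambda$. By \eqref{eq:Nakajima}, its pairing with $P_\lambda$ is $q^{-|\lambda|}(u)_\lambda(v)_\lambda/H'_\theta(\lambda)$. Hence this state represents the functional $\mathscr L_{u,v;q}$, by Lemma~\ref{lem:evaluation}.

The power-sum expansion in \eqref{eq:K} shows that $\langle f\otimes g,\mathcal K\rangle=\langle f,\mathsf Kg\rangle$. Take $f=\mathsf T_{\aL}(z)^\dagger|\mathscr L_x\rangle$ and $g=\mathsf T_{\aR}(z)^\dagger|\mathscr L_y\rangle$. Both lie in $\mathbb H[[z]]$, because the coefficient of $z^d$ in $\mathsf T_a(z)^\dagger$ vanishes outside the summand of degree $d$ and does not raise degree. By \eqref{eq:G-Jack}, the left-hand side is $(\mathscr L_x\otimes\mathscr L_y)G$. The right-hand side is the stated matrix element, so the result follows from Theorem~\ref{thm:vertex}.
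\end{proof}

\end{document}
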